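\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.4cm,vmargin=3.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\db}{\bar\partial}
\newcommand{\hPsi}{\hat\Psi}
\newcommand{\tF}{\widetilde F}
\newcommand{\Ups}{\Upsilon}

\title{The obstruction to embedding closed 3-forms\\ in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this paper we compute the obstruction space in an embedding problem posed by Donaldson and Lehmann \cite{DL1}, and we find out how far their perturbation theorem extends. Let $Z$ be a complex threefold with a nowhere-vanishing holomorphic $3$-form $\Ups=\Psi+i\hPsi$. Given a closed $3$-form $\psi$ on a closed $5$-manifold $M$, the problem is to find an embedding $F:M\to Z$ with $F^*\Psi=\psi$. The principal case is $Z=\bC^3$.

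A strongly pseudoconvex embedding induces a contact structure $H=\ker\theta$ on $M$, with a conformal structure on $H$. Donaldson and Lehmann introduced the finite dimensional space $\cH$ of closed $3$-forms $\theta\wedge\sigma$ with $\sigma$ anti-self-dual on $H$. They proved that if $\cH=0$ then all nearby forms in the class of $F^*\Psi$ are realised by nearby embeddings, with a uniqueness statement when $Z=\bC^3$. They showed that $\cH$ vanishes for Sasaki--Einstein boundaries in Stein manifolds, for small perturbations of these, and under a curvature condition, and they asked whether it vanishes for every boundary in a Stein manifold. Their later work shows that it does not: see the discussion of $S^2\times T^3$ in \cite[\S2]{DL3}. In \cite{DL2} they proved a local Torelli theorem for Calabi--Yau threefolds $\bar U$ with boundary $M$, on the assumption that a second space $\mathcal K$ vanishes, and for Stein $U$ they identified $\mathcal K$ with the kernel of a map $\cH\to H^3(U,M)$.

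By a \emph{Stein domain} we mean a connected, relatively compact set $U=\{\rho<0\}$, where $\rho$ is smooth and strictly plurisubharmonic near $\bar U$ and $d\rho\ne0$ on $\partial U$. Every connected, closed, strongly pseudoconvex hypersurface in $\bC^3$ bounds one. We call an embedding $F$ onto $\partial U$ \emph{regular} if it has the following two properties, in which closeness refers to the $C^\infty$ topology.
\begin{itemize}
\item[(E)] For each neighbourhood $\mathcal U$ of $F$, every closed form which is cohomologous and sufficiently close to $F^*\Psi$ equals $\tF^*\Psi$ for some $\tF\in\mathcal U$.
\item[(U)] Two embeddings close to $F$ which pull $\Psi$ back to the same form differ by a biholomorphism, preserving $\Ups$, between the domains that they bound.
\end{itemize}
Write $\cH_0$ for the subspace of exact forms in $\cH$. Our results are as follows.

\begin{thm}\label{main}
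Let $F:M\to Z$ be an embedding onto the boundary of a Stein domain $U$.
\begin{itemize}
\item There is a natural isomorphism $\cH\cong H^3(U,M;\bR)$. Thus $\dim\cH=b_3(U)$.
\item If $\cH_0=0$ then $F$ is regular. In particular $F$ is regular whenever $b_3(U)=0$.
\item Let $Z=\bC^3$. If $\bar U$ is rationally convex then $\cH_0=0$, whatever the value of $b_3(U)$. The condition $\cH_0=0$ also holds on an open dense set of strongly pseudoconvex embeddings. More precisely, as $s$ runs over an interval of regular values of $\rho$ containing $0$, it fails for at most $b_3(U)$ of the hypersurfaces $\{\rho=s\}$.
\end{itemize}
\end{thm}

So the perturbation theorem holds, with no curvature condition, for the boundary of every Stein domain diffeomorphic to a ball. We also obtain $\mathcal K=0$ for all Stein domains (Corollary \ref{K}), which removes the hypothesis from the Torelli theorem of \cite{DL2} in that case. For star-shaped hypersurfaces in $\bC^3$ we prove a global uniqueness statement (Proposition \ref{star}).

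Theorem \ref{main} suggests that every strongly pseudoconvex embedding in $\bC^3$ might be regular. This is false.

\begin{thm}\label{counter}
There is a closed connected $5$-manifold $M$ and a strongly pseudoconvex embedding $F:M\to\bC^3$ for which both \textup{(E)} and \textup{(U)} fail.
\end{thm}

Both proofs rest on a quadratic form $B$ on $H^3(U,M)$, derived from the second variation of Hitchin's volume functional \cite{Hitchin}. For domains in $\bC^3$ its null space is $\cH_0$. We control $B$ by an inequality of Hodge index type. On compact manifolds inequalities of this kind are familiar as the archimedean part of the arithmetic Hodge index conjecture \cite{Ku}. The point here is that one applies to the current defined by an element of $\cH$, provided that the K\"ahler form is proportional to the Levi form on $H$. The link between such K\"ahler forms and rational convexity is due to Duval and Sibony \cite{DS} and Nemirovski \cite{Ne}. The subelliptic and tame estimates that we use are those of \cite{DL1}.

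Section \ref{s1} extends elements of $\cH$ to the interior. Section \ref{s2} contains the inequality and the computation of $\cH$, and Section \ref{s3} completes the proof of Theorem \ref{main}. In Section \ref{s4} we construct a family of domains in $\bC^3$ along which an eigenvalue of $B$ changes sign, and deduce Theorem \ref{counter}. We do not address the existence problem for forms far from a given solution.

\section{Closed 3-forms on a Stein domain and its boundary}\label{s1}

Throughout, $U$ is a Stein domain with boundary $M$. Forms on $\bar U$ are smooth up to the boundary, and $|_M$ denotes pull-back. We write $\cF$ for the forms which are sums of terms of type $(p,q)$ with $p\ge2$, and also for their pull-backs to $M$. The product of two forms in $\cF$ is zero.

\subsection{The boundary}

We use the notation of \cite[\S1]{DL1}. Thus $\Ups|_M=\theta\wedge(\alpha+i\beta)$ and $\omega=d\theta$, the Reeb field is $v$, and $d_H$ is the horizontal part of $d$. The forms $\omega,\alpha,\beta$ are orthonormal for the pairing $\sigma.\sigma'=\sigma\wedge\sigma'/\omega^2$ and span $\Lambda^+_H$. The bundle $\Lambda^-_H$ consists of the real primitive $(1,1)$-forms. A $3$-form on $M$ lies in $\cF\cap\bar\cF$ exactly when it is $\theta\wedge\sigma$ with $\sigma$ of type $(1,1)$, and it is then closed exactly when $\omega\wedge\sigma=0$ and $d_H\sigma=0$. Hence
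\begin{equation}\label{Hchar}
\cH=\{\tau\in\Omega^3(M;\bR): d\tau=0,\ \tau\in\cF\}.
\end{equation}

Let $\|\cdot\|$ be the $L^2$ norm, and put $\|\sigma\|_H=\|\nabla_H\sigma\|+\|\sigma\|$, where $\nabla_H$ is the horizontal covariant derivative. We need the following facts from \cite[\S2.2]{DL1}. The norm $\|\cdot\|_H$ dominates the Sobolev norm $\|\cdot\|_{1/2}$, and
\begin{equation}\label{sub}
\|\sigma\|_H\lesssim\|d_H\sigma\|+\|\sigma\|\qquad(\sigma\in\Omega^-_H).
\end{equation}
Anti-self-dual weak solutions of $d_H\sigma=0$ are smooth. The image of $d_H^-:\Omega^1_H\to\Omega_H^-$ is the orthogonal complement of these solutions. Finally, the estimates are locally uniform in the embedding, which gives a compactness principle:
\begin{itemize}
\item[(C)] if $F_n\to F$, then an $L^2$-bounded sequence $\tau_n\in\cH(F_n)$ has a subsequence converging in $L^2$ to an element of $\cH(F)$.
\end{itemize}
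Exactness is tested by pairing with closed $2$-forms, so (C) shows that $\cH_0=0$ is an open condition.

The derivative of $P(\tF)=\tF^*\Psi$ at $F$ is $DP(W)=d(\iota_W\Psi|_M)$, for sections $W$ of $TZ|_M$. The next lemma follows \cite[\S3]{DL1}, except that we keep track of the choice of primitive. This matters when $\cH_0\neq\cH$.

\begin{lemma}\label{coker}
Let $a$ be a real $2$-form on $M$.
\begin{enumerate}
\item[(i)] $a=d\eta+\iota_W\Psi|_M$ for some $\eta,W$ if and only if $\int a\wedge\tau=0$ for all $\tau\in\cH$.
\item[(ii)] $da$ is in the image of $DP$ if and only if $\int a\wedge\tau=0$ for all $\tau\in\cH_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The forms $\iota_W\Psi|_M$ are those whose restriction to $H$ is in the span of $\alpha,\beta$, and $d(f\theta)$ restricts to $f\omega$. So the first condition in (i) says that the anti-self-dual part of $a$ is in the image of $d_H^-$, which proves (i). For (ii) we may add a closed form to $a$. By Poincar\'e duality, the functionals on $\cH$ defined by closed $2$-forms are those which vanish on $\cH_0$.
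\end{proof}

\subsection{Extension to the interior}

We use the following standard results; see \cite[Chapter 5]{FK} and \cite[Appendix A]{DL1}. The Dolbeault groups $H^{p,q}(\bar U)$ vanish for $q\geq1$. Dually, the complex of forms with vanishing tangential part along $M$ has no cohomology in degrees $q\le2$. Consequently the $\db_b$-cohomology $H^{p,1}(M)$ vanishes, and CR functions on $M$ extend holomorphically to $\bar U$. Solving $\db$-equations one type at a time, one sees also that each class in $H^3(U;\bC)$ contains a holomorphic form, and that an exact $3$-form in $\cF$ has a primitive of type $(2,0)$.

As in \cite{DL2}, let $J$ act on $3$-forms as $-i$ on $\cF$ and as $i$ on $\bar\cF$. For real $h$, the form $h+iJh$ is the unique element of $\cF$ with real part $h$. Call a real $3$-form $h$ on $\bar U$ \emph{stationary} if
\[ dh=0,\qquad dJh=0,\qquad h|_M=0. \]
In that case $Jh|_M$ lies in $\cH$, by \eqref{Hchar}.

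\begin{lemma}\label{ext}
Every $\tau\in\cH$ equals $Jh|_M$ for some stationary $h$. If $h$ is stationary and $Jh|_M=0$, then $h+iJh=d\iota_W\Ups$ for a vector field $W$ vanishing along $M$.
\end{lemma}
\begin{proof}
Modulo multiples of $\Ups|_M$, the form $i\tau$ is a $\db_b$-closed $(2,1)$-form. Hence $i\tau=d\gamma|_M+f\Ups|_M$ for a $(2,0)$-form $\gamma$ on $\bar U$ and a function $f$ on $M$. The last term is closed, so $f$ is CR and extends holomorphically. Take $h=\Re(d\gamma+f\Ups)$.

For the second statement put $\phi=h+iJh$. Then $\phi^{2,1}$ is $\db$-closed with zero tangential part. So $\phi^{2,1}=\db\gamma$ for a $(2,0)$-form $\gamma=\iota_W\Ups$ which vanishes along $M$. The holomorphic $3$-form $\phi-d\gamma$ pulls back to zero on $M$, so it is zero.
\end{proof}

We therefore have a well-defined linear map
\[ c:\cH\to H^3(U,M;\bR),\qquad c(Jh|_M)=[h]. \]

\section{Linear Analysis}\label{s2}

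\subsection{An index inequality}

For real $L^2$ forms of degree $3$ on a complex threefold put
\[ Q(h,h')=\int Jh\wedge h',\qquad Q(h)=Q(h,h). \]
This is symmetric, because $(h+iJh)\wedge(h'+iJh')=0$. Given a K\"ahler form $\kappa$, the Hodge star is $J$ on types $(3,0)$ and $(0,3)$, and $-J$ on primitive forms of types $(2,1)$ and $(1,2)$. Thus
\begin{equation}\label{Qprim}
Q(h)=\|h^{2,1}+h^{1,2}\|^2-\|h^{3,0}+h^{0,3}\|^2\qquad\text{if }\kappa\wedge h=0.
\end{equation}

Let $(X,\kappa)$ be a complete K\"ahler threefold, and let $\cE(X)$ be the $L^2$ closure of the differentials of compactly supported real $2$-forms. By completeness the Laplacian $\Delta$ is essentially self-adjoint, and the real $L^2$ forms of degree $3$ are the orthogonal sum of $\cE(X)$, the harmonic forms and $*\cE(X)$. The closed forms make up the first two summands \cite[VIII.3]{De}. Note that $Q(h,\cdot)$ vanishes on $\cE(X)$ if $Jh$ is closed. We call a closed real $L^2$ form $h$ \emph{admissible} if the current $\kappa\wedge dJh$ is zero.

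\begin{proposition}\label{index}
If $h\in\cE(X)$ is admissible then $Q(h)\ge0$, with equality only if $dJh=0$.
\end{proposition}
\begin{proof}
The real current $T=dJh=-i\,d(h+iJh)$ lies in $\cF$, so it has type $(2,2)$. For $\varepsilon>0$ put $S_\varepsilon=d(\Delta+\varepsilon)^{-1}Jh$. This is a closed $L^2$ form with $(\Delta+\varepsilon)S_\varepsilon=T$. The Laplacian preserves type and commutes with $\kappa\wedge$, and $\Delta+\varepsilon$ has no distributional kernel in $L^2$. Hence $S_\varepsilon$ has type $(2,2)$ and $\kappa\wedge S_\varepsilon=0$. By the K\"ahler identities, $d^*S_\varepsilon$ is primitive and of type $(2,1)+(1,2)$.

By the spectral theorem $d^*S_\varepsilon$ converges, as $\varepsilon\to0$, to the component $a$ of $Jh$ in $*\cE(X)$. So $a$ is also primitive and of type $(2,1)+(1,2)$. Put $k=*a=-Ja$. Then $k\in\cE(X)$, and $J(h-k)=Jh-a$ is closed. Therefore $h-k$ is $Q$-orthogonal to $\cE(X)$, which contains both $k$ and $h-k$. It follows that $Q(h)=Q(k)=\|a\|^2$. If this is zero then $Jh$ is closed.
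\end{proof}

Suppose that $\bar U\subset X$. We say that $\kappa$ is \emph{adapted} to $M$ if its restriction to $H$ is a multiple of $\omega$ at each point. Let $h$ be stationary, with $Jh|_M=\tau=\theta\wedge\sigma$, and extend $h$ by zero to $X$. The extension is closed, and $dJh=\pm[M]\wedge\tau$. Since $\omega\wedge\sigma=0$, \emph{it is admissible whenever $\kappa$ is adapted}.

Such a pair $(X,\kappa)$ always exists. Take $X=\{\rho<\varepsilon\}$ and $\kappa=dd^c\chi(\rho)$, where $\chi$ is convex and increasing, and equals $-\log(\varepsilon-\rho)$ near $\varepsilon$ up to a constant. This form is adapted to every regular level set of $\rho$.

We will also use that $da\in\cE(U)$ if $a$ is a $2$-form on $\bar U$ with $a|_M=0$. Indeed, subtracting an exact form $d(\rho\eta)$ makes $a$ vanish along $M$, so that it is an $L^2_1$ limit of compactly supported forms.

\subsection{Computation of the obstruction space}

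\begin{proposition}\label{iso}
The map $c:\cH\to H^3(U,M;\bR)$ is an isomorphism.
\end{proposition}
\begin{proof}
Let $h$ be stationary with $[h]=0$. Then $h\in\cE(U)$, and $Jh$ is closed in $U$, so $Q(h)=0$. Applying Proposition \ref{index} to the extension by zero gives $Jh|_M=0$. So $c$ is injective.

Next we claim that each $b\in H^3(U;\bR)$ has a closed representative $Jda$, with $a$ a real $(1,1)$-form. Choose a holomorphic representative of $b$ and write it as $\partial\gamma$, with $\gamma$ of type $(2,0)$. Then $-\db\gamma$ is a closed $(2,1)$-form in the class $b$, and we can write it as $\partial a'$ with $a'$ of type $(1,1)$. Now $\db a'=da'-\partial a'$ is closed, of class $-b$, so $[Jda']=-2ib$. Take $a=\Re(ia'/2)$. For stationary $h$ with $Jh|_M=\tau$, Stokes' theorem and the symmetry of $Q$ give
\begin{equation}\label{pairing}
\int_M a\wedge\tau=-\int_U Jda\wedge h=-\langle b,c(\tau)\rangle .
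\end{equation}

To prove surjectivity it suffices, by duality, to show that $b=0$ if $b$ annihilates the image of $c$. In that case \eqref{pairing} and Lemma \ref{coker}(i) give $\eta$ and $W$, which we extend to $\bar U$, such that $a-d\eta-\iota_W\Psi$ pulls back to zero on $M$. Its differential $h=da-d\iota_W\Psi$ has $Jh=Jda-d\iota_W\hPsi$. Thus $h$ is stationary, $[h]=0$ in $H^3(U,M)$, and $[Jh]=b$. By the first paragraph $Jh|_M=0$, and by Lemma \ref{ext} $Jh$ is exact.
\end{proof}

The space $\mathcal K$ of \cite{DL2} is the quotient of the stationary forms $da$ with $a|_M=0$ by the forms $\mathcal L_W\Psi$ with $W$ vanishing along $M$. So the injectivity of $c$ and Lemma \ref{ext} give the following.

\begin{corollary}\label{K}
$\mathcal K=0$ for every Stein domain in $Z$.
\end{corollary}

\subsection{The quadratic form}

Define $B$ on $H^3(U,M;\bR)$ by $B([h],[h'])=Q(h,h')$, for stationary $h,h'$. Since $Jh$ is closed, one of the two representatives may be chosen arbitrarily, so $B$ is well defined. It depends only on the complex manifold $\bar U$. If $\delta:H^2(M)\to H^3(U,M)$ is the coboundary map, then Stokes' theorem gives
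\begin{equation}\label{Bdelta}
B(c(\tau),\delta[\nu])=-\int_M\tau\wedge\nu .
\end{equation}

Suppose for a moment that $U\subset\bC^3$. The map $H^3(U,M)\to H^3(U)$ factors through $H^3(\bC^3)=0$. Hence $\delta$ is onto and $H^3(U)\to H^3(M)$ is injective. The first fact and \eqref{Bdelta} show that
\begin{equation}\label{null}
c(\cH_0)\ \text{is the null space of }B .
\end{equation}
The second shows that $h+iJh$ is exact if $h$ is stationary and $Jh|_M\in\cH_0$. Taking a primitive of type $(2,0)$, we find that
\begin{equation}\label{kernel}
\text{for each }\tau\in\cH_0\text{ there is a $W$ with }\ d(\iota_W\Ups|_M)=i\tau .
\end{equation}

We now estimate $B$ from both sides. We say that an $L^2$ form \emph{represents} $e\in H^3(U,M)=H^3_c(U)$ if it differs from a smooth compactly supported representative by an element of $\cE(U)$.

\begin{proposition}\label{compare}
Let $\bar U\subset X$, with $\kappa$ complete and adapted to $M$, and let $e\in H^3(U,M)$ be non-zero.
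\begin{enumerate}
\item[(i)] If $h_0$ is admissible, has compact support in $U$ and represents $e$, then $B(e)<Q(h_0)$.
\item[(ii)] If $h_X$ is the $L^2$ harmonic projection on $X$ of a representative of $e$, then $B(e)>Q(h_X)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $h$ be a stationary representative of $e$, extended by zero. The current $dJh$ is non-zero and supported on $M$. In (i), $h_0-h$ lies in $\cE(U)$, so it is $Q$-orthogonal to $h$, and $Q(h_0)=B(e)+Q(h_0-h)$. In (ii), $h-h_X$ lies in $\cE(X)$ and $Jh_X$ is harmonic, so $B(e)=Q(h_X)+Q(h-h_X)$. In both cases the last term is positive by Proposition \ref{index}.
\end{proof}

\begin{corollary}\label{rational}
If $\bar U\subset\bC^3$ is rationally convex then $B$ is positive definite.
\end{corollary}
\begin{proof}
We recall the construction of an adapted K\"ahler form on $\bP^3$ (compare \cite{DS,Ne}). Each point of $\bP^3\setminus\bar U$ lies on an algebraic hypersurface disjoint from $\bar U$. Average its current of integration against a bump function near the identity of $\mathrm U(4)$. The result is a smooth, closed, semipositive $(1,1)$-form which vanishes near $\bar U$ and is positive at the given point. A finite sum $\kappa_0$ of such forms is positive outside $\{\rho<\varepsilon\}$. Let $\chi$ be a cut-off function equal to $1$ on $\{\rho\le\varepsilon\}$. For small $\varepsilon'>0$ the form $\kappa_0+\varepsilon'dd^c(\chi\rho)$ is K\"ahler and adapted to $M$. Now apply Proposition \ref{compare}(ii), with $H^3(\bP^3)=0$.
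\end{proof}

Let $s$ run over an interval of regular values of $\rho$, and put $U_s=\{\rho<s\}\subset\bC^3$. We identify the groups $H^3_c(U_s)$ by inclusion, and we parametrise the boundaries smoothly by $M$. Write $B_s$ and $c_s$ for the objects attached to $U_s$.

\begin{corollary}\label{mono}
If $s<s'$ then $B_s-B_{s'}$ is positive definite. Moreover $B_s$ is continuous in $s$, and so is $c_s^{-1}$ as a map into $L^2$.
\end{corollary}
\begin{proof}
For the first statement apply Proposition \ref{compare}(i) to $U_{s'}$, taking $h_0$ to be a stationary form on $U_s$ extended by zero. For continuity, choose forms $a$ as in \eqref{pairing} for a basis of $H^3$ of a slightly larger domain. Then \eqref{pairing} shows that $c_{s_n}(\tau_n)\to c_s(\tau)$ if $s_n\to s$ and $\tau_n\to\tau$ in $L^2$. By (C) and the injectivity of $c_s$, it follows that $c_s^{-1}$ is locally bounded, and then that it is continuous. The continuity of $B_s$ follows from \eqref{Bdelta}.
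\end{proof}

Each eigenvalue of $B_s$, with respect to a fixed inner product, is therefore strictly decreasing and vanishes at most once. With \eqref{null}, Corollary \ref{rational} and the openness noted after (C), this proves the third item of Theorem \ref{main}. The first item is Proposition \ref{iso}.

\section{The perturbative embedding problem}\label{s3}

In this section we assume that either $\cH_0=0$ or $Z=\bC^3$. Let $\tau_j=\theta\wedge\sigma_j$, for $1\le j\le k$, be an orthonormal basis of $\cH_0$. For $t\in\bR^k$ put $\zeta(t)=\sum t_j\,d\sigma_j$. Since $d_H\sigma_j=0$, this form is divisible by $\theta$. Let $\ell:\Omega^3(M)\to\bR^k$ be given by the $L^2$ products with the $\tau_j$, and define
\[ \hat P(\tF,t)=\big(\tF^*\Psi-\zeta(t),\ \ell(\tF^*\hPsi)\big)\in(F^*\Psi+d\Omega^2(M))\times\bR^k . \]
When $k=0$ this is just $P$. The case $k=1$ is needed in Section \ref{s4}.

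\subsection{Existence}

\begin{proposition}\label{NM}
The map $\hat P$ has a smooth right inverse, defined near $\hat P(F,0)$ and taking this point to $(F,0)$.
\end{proposition}
\begin{proof}
The derivative of $\hat P$ at $(F,0)$ is onto, by Lemma \ref{coker}(ii) and \eqref{kernel}. By the Nash--Moser theorem \cite[III.1.1.3]{Ha}, it suffices to find a smooth tame family of right inverses of $D\hat P$. We make a finite rank modification of the construction in \cite[\S3]{DL1}.

As there, the tame version of Gray's theorem \cite[III.2.4.6]{Ha} reduces us to embeddings $\tF$ which induce the contact structure $H$. The self-dual bundle of $\tF$ is the graph of a small map $\mu:\Lambda^+_H\to\Lambda^-_H$, and its operator $d_H^-$ is identified with an operator $D_\mu:\Omega^1_H\to\Omega^-_H$. The operator $E_\mu=D_\mu D_\mu^*$ is self-adjoint for a suitable inner product, is hypoelliptic, and has finite dimensional kernel and closed range. Without any assumption on $\cH$ it satisfies \cite[\S2.3]{DL1}
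\[ \|\sigma\|_{n+1/2}\lesssim\|E_\mu\sigma\|_n+(\|\mu\|_{C^{n+2}}+1)\|\sigma\|_2 . \]
Let $\Pi$ be the orthogonal projection to $\ker E_0$. Then $E_\mu+\Pi$ has index zero and satisfies the same estimate, and it is injective for $\mu=0$. The case $n=2$ and Rellich's lemma give $\|\sigma\|_2\lesssim\|(E_\mu+\Pi)\sigma\|_2$, uniformly for small $\mu$. So the inverse $G_\mu$ of $E_\mu+\Pi$ exists and is tame. By \cite[II.3.1.1]{Ha} it is smooth tame. We have $D_\mu(D_\mu^*G_\mu)=1-\Pi G_\mu$.

Given an exact $3$-form, take its coexact primitive for a fixed metric. Use $D_\mu^*G_\mu$ to remove the anti-self-dual part of this primitive, up to a term coming from $\Pi G_\mu$. Remove the $\omega$ component by a form $d(f\theta)$, and read off $W$ algebraically, as in Lemma \ref{coker}. This gives a smooth tame family $V(\tF)$ with
\[ D\hat P\circ V=1-\sum_i e_i\otimes\lambda_i . \]
The sum is finite, and the vectors $e_i$ and linear functionals $\lambda_i$ are smooth tame in $\tF$. We have included the $\bR^k$ component in this error term.

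Choose fixed vectors $Y_i$ with $D\hat P(F,0)Y_i=e_i(F)$. Replacing $V$ by $V+\sum Y_i\otimes\lambda_i$, we may assume that $e_i(F)=0$. The matrix $(\delta_{ij}-\lambda_i(e_j))$ is then invertible near $F$. So $1-\sum e_i\otimes\lambda_i$ has a smooth tame inverse, and composing $V$ with it gives the required family.
\end{proof}

\subsection{Local uniqueness}

\begin{proposition}\label{uniq}
Let $F_1,F_2$ be sufficiently close to $F$, with both forms $F_j^*\Psi$ divisible by $\theta$. Suppose that $F_1^*\Psi-F_2^*\Psi=\zeta(t)$ and $\ell(F_1^*\hPsi)=\ell(F_2^*\hPsi)$. Then $t=0$ and $F_1^*\Ups=F_2^*\Ups$.
\end{proposition}
\begin{proof}
Both embeddings induce the contact structure $H$. So $F_j^*\Ups=\theta\wedge A_j$ for complex $2$-forms $A_j$ on $H$ with $A_j^2=0$, $\omega\wedge A_j=0$ and $d_HA_j=0$. Write $A_1-A_2=a+ib$, so that $\theta\wedge a=\zeta(t)$. Then
\[ (a+ib)\wedge(A_1+A_2)=0,\qquad \omega\wedge b=0,\qquad d_Hb=0, \]
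and $\theta\wedge b$ is exact with $\ell(\theta\wedge b)=0$. These conditions are linear in $(t,b)$.

Suppose that there is a sequence of counterexamples converging to $F$, and rescale so that $|t|+\|b\|=1$. Since $A_1+A_2\to2(\alpha+i\beta)$ in $C^1$, the first two equations give $\|b^+\|_H\le C|t|+o(1)\|b\|_H$. By \eqref{sub} and the third equation, $\|b^-\|_H\lesssim\|b^+\|_H+\|b\|$. So $\|b\|_H$ is bounded, and a subsequence of $(t,b)$ converges in $L^2$ to a non-zero limit.

In the limit $(a+ib)\wedge(\alpha+i\beta)=0$, which says that $\Xi=\zeta(t)+i\theta\wedge b$ lies in $\cF$. By \eqref{kernel} there are $2$-forms $\gamma_j\in\cF$ with $d\gamma_j=i\tau_j$, and $\gamma_j\wedge\Xi=0$. As $\Re\gamma_j$ is closed and $\theta\wedge b$ is exact, the imaginary part of this identity gives $\int\Im\gamma_j\wedge\zeta(t)=0$. By Stokes' theorem this says that $t_j=0$. Hence $a=0$ and $b$ is anti-self-dual. It is then smooth, and $\theta\wedge b\in\cH_0\cap\ker\ell=0$. This is a contradiction.
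\end{proof}

Now let $\cH_0=0$. Proposition \ref{NM} gives (E). If $F_1,F_2$ are close to $F$ and $F_1^*\Psi=F_2^*\Psi$, then they induce the same contact structure. After composing both with a diffeomorphism close to the identity, we may assume that this is $H$. So $F_1^*\Ups=F_2^*\Ups$ by Proposition \ref{uniq}, and $F_2\circ F_1^{-1}$ is a CR diffeomorphism. Embed a Stein neighbourhood of $\bar U$ in some $\bC^n$ and extend the components of this map, and of its inverse, holomorphically. This gives a biholomorphism $\Phi$ between the two domains. The holomorphic form $\Phi^*\Ups-\Ups$ pulls back to zero on the boundary, so it vanishes. This proves (U) and completes the proof of Theorem \ref{main}.

\subsection{Global uniqueness for star-shaped hypersurfaces}

The next argument is modelled on the proof of uniqueness in the Minkowski problem by integral formulae \cite{Ch}.

\begin{proposition}\label{star}
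Let $F_1,F_2:M\to\bC^3$ be strongly pseudoconvex embeddings transverse to the radial vector field $R$, with $F_1^*\Psi=F_2^*\Psi$. Then $F_2$ or its complex conjugate differs from $F_1$ by a biholomorphism preserving $\Ups$.
\end{proposition}
\begin{proof}
Write $F_j^*\Ups=\theta\wedge(\alpha+i\beta_j)$. The $\beta_j$ are unit vectors in the orthogonal complement of $\omega,\alpha$, which has signature $(1,3)$. Conjugating $F_2$ changes the sign of $\beta_2$, so we may assume that they lie on the same sheet of the hyperboloid. Then $\beta_1.\beta_2\ge1$, with equality only where $\beta_1=\beta_2$.

The primitive $\gamma_j=\frac13F_j^*\iota_R\Ups$ of $F_j^*\Ups$ restricts to $g_j(\alpha+i\beta_j)$ on $H$. Here $\Im g_j$ is the component of $R/3$ along $Iv$, where $I$ is the complex structure of $\bC^3$. The field $R$ points outwards. Whether $Iv$ does so is determined by the sign of the definite form $\omega(\cdot,I\cdot)$ on $H$, and this sign depends only on the sheet. So $\Im g_1$ and $\Im g_2$ are nowhere zero and have the same sign. Since
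\[ 0=\int_Md(\gamma_1\wedge\gamma_2)=\int_M(g_1+g_2)(1-\beta_1.\beta_2)\,\theta\wedge\omega^2, \]
we get $\beta_1=\beta_2$. We conclude as in the proof of (U).
\end{proof}

\section{An obstructed hypersurface in $\bC^3$}\label{s4}

We construct our domains inside the cube of a Riemann surface, where both bounds in Proposition \ref{compare} can be computed, and then embed them in $\bC^3$. The construction depends on a large integer $N$. Constants are independent of $N$ until it is fixed in Section \ref{s42}.

\subsection{The domains}

Let $z=x+iy\in\bC/2\pi i\mathbb Z$ and $w=e^z$. Put $q_\pm=e^{N(\pm z-1)}$, and write $q$ for $q_+$ where $x>0$ and for $q_-$ where $x<0$. Thus $|q|=e^{N(|x|-1)}$. Consider the connected curve
\[ \Sigma=\{(z,p): p^2=(1-q_+)(1-q_-),\ p\ne0\}, \]
an unramified double cover of the cylinder with $2N$ points removed. Over $|x|<1$ it has two sheets, which we label by the sign $\epsilon=\pm1$ of $\Re p$.

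Fix a smooth, even, convex function $f$ which vanishes on $[-\frac34,\frac34]$ and has $f'=1$ on $[\frac78,\infty)$. Then $f(1)\ge\frac18$. Fix also an even cut-off function $\chi_0$, equal to $0$ for $|x|\le\frac14$ and to $1$ for $|x|\ge\frac12$. Define
\[ u=2Nf(x)+x^2-\chi_0(x)\log|1-q| . \]
For large $N$ this is a strictly subharmonic exhaustion of $\Sigma$, since the last term is harmonic for $|x|\ge\frac12$ and exponentially small, with its derivatives, for $|x|\le\frac78$.

In the region $|x|\le\frac78$ the critical set of $u$ consists of the two circles $x=0$, which are transversally nondegenerate minima. For $x\ge\frac78$ we have
\[ 2\partial_zu=2N+2x+Nq/(1-q). \]
This vanishes only when $q$ is real, $q>1$ and $q/(q-1)=2+2x/N$. There is exactly one such value of $x$, and there $u_{xx}>0>u_{yy}$ and $u_{xy}=0$. By symmetry, the remaining critical points of $u$ are thus $4N$ nondegenerate saddles, all at the same level $u_0=2Nf(1)+O(1)$. In particular $u\geq0$, and $\Sigma_0=\{u<u_0\}$ is a union of two annuli.

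On $\Sigma^3$ put $\rho=u_1+u_2+u_3$, where subscripts indicate the factor. For $u_0<s<2u_0$ the set $U_s=\{\rho<s\}$ is a Stein domain. It is connected because $\{u<s\}\times\{u=0\}^2$ and its permutations form a connected subset containing all the critical points of $\rho$ in $U_s$.

\begin{lemma}\label{embed}
Fix $b>0$ and put $s_1=2Nf(1)+b$. There is a constant $\Lambda$ such that, for large $N$, the map
\[ \Phi=(w_1+\Lambda p_3,\ w_2+\Lambda p_1,\ w_3+\Lambda p_2) \]
embeds a neighbourhood of $\bar U_{s_1}$ in $\bC^3$.
\end{lemma}
\begin{proof}
Where $u\le s_1$ and $|x|\ge\frac78$ we have $|q|^2\le e^b|1-q|$. So there is a constant $K$ such that on $\{u\le s_1\}$
\[ |q|\le K,\qquad K^{-1}\le|p|\le K,\qquad |x|\le2 . \]
If moreover $u\le s_1/2$, then $f(x)\le f(1)/2+O(1/N)$, and so $|x|\le1-\frac1{20}$. At each point of $\bar U_{s_1}$ this holds for at least two of the three factors.

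Take $\Lambda=2e^2K$, and suppose that two points of $\bar U_{s_1}$ have the same image. We mark the coordinates of the second with primes, and read indices modulo $3$. Then
\[ \Lambda|p_j-p_j'|=|w_{j+1}-w_{j+1}'|\le2e^2, \]
so $|p_j+p_j'|\ge K^{-1}$. Since $p^2=1+e^{-2N}-e^{-N}(w^N+w^{-N})$, it follows that
\[ |w_{j+1}-w_{j+1}'|\le CN\max(|q_j|,|q_j'|)\,|w_j-w_j'| . \]
The maximum is at most $K$ for every $j$, and at most $e^{-N/20}$ for some $j$. Going once round the cycle gives $w=w'$ when $N$ is large, and hence $p=p'$. In the same way, the Jacobian $1+\Lambda^3\prod_jdp_j/dw_j$ is $1+O(N^3e^{-N/20})$, so it does not vanish.
\end{proof}

\subsection{An eigenvalue changes sign}\label{s42}

Given $s<s'$, put $\Sigma'=\{u<s'\}$ and $X=(\Sigma')^3$. Choose a convex increasing function $\chi$, equal to the identity on $[0,s]$, for which $dd^c\chi(u)$ is complete on $\Sigma'$. The product form $\kappa$ on $X$ equals $dd^c\rho$ on $\bar U_s$, so it is adapted to $\partial U_s$.

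Let $h$ be a sum of products of three $1$-forms, one from each factor. Then $h$ and $Jh$ are primitive. In particular $h$ is admissible if it is closed and in $L^2$. Let $*_j$ act by the Hodge star on the $j$th factor. The operator $\sum_{i<j}*_i*_j$ is $-3$ on types $(3,0),(0,3)$ and $1$ on the other types. So \eqref{Qprim} becomes
\begin{equation}\label{Qprod}
2Q(h)=\|h\|^2+\sum_{i<j}\langle *_i*_jh,h\rangle .
\end{equation}
Recall that on a surface $\langle*\xi,\eta\rangle=\int\xi\wedge\eta$, and that the $L^2$ norm of a $1$-form is conformally invariant.

\begin{lemma}\label{negative}
For a suitable $b$ and all large $N$, we have $u_0<s_1<2u_0$ and the form $B_{s_1}$ takes a negative value.
\end{lemma}
\begin{proof}
Choose a smooth function $g$ supported in $[-\frac34,\frac34]$, with $0\le g\le1$ and $\int g>1$. Put $\xi=\epsilon\,g(x)\,dx$.

We next construct a closed, compactly supported $1$-form $\eta$ on $\Sigma$ which equals $\epsilon\,dy$ on most of the two sheets. Fix a closed $1$-form $\eta_0$ on $\bC\setminus\{\pm1\}$ which vanishes near $0$ and $\infty$ and equals $\pm d\arg(1-\varsigma^2)$ near $\varsigma=\pm1$. It can be obtained by adding an exact form to $d\arg\frac{1-\varsigma}{1+\varsigma}$. On $\{x>0\}\subset\Sigma$ the function $\varsigma=p/\sqrt{1-q_-}$ is holomorphic and at most $N$-to-one, and $1-\varsigma^2=q_+$. There we put $\eta=N^{-1}\varsigma^*\eta_0$. On $\{x<0\}$ we interchange $q_+$ and $q_-$ and change the sign. For some constant $r_0>0$ we have $\eta=\epsilon\,dy$ wherever $|q|\le r_0$, so the two definitions match. The region $|q|\geq r_0$ contributes $O(N\cdot N^{-2})$ to $\|\eta\|^2$. Hence
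\[ \|\eta\|^2=8\pi+O(1/N),\qquad\|\xi\|^2=4\pi\int g^2,\qquad\int\xi\wedge\eta=4\pi\int g,\qquad\langle\xi,\eta\rangle=0 . \]

On the support of $\eta$ both $|q|$ and $|1-q|^{-1}$ are bounded, so $u\le2Nf(1)+O(1)$ there. On the support of $\xi$ we have $u\le1$. So if the constant $b$ is large enough then $s_1>u_0$, and the closed form
\[ h_0=\eta_1\wedge\xi_2\wedge\xi_3+\xi_1\wedge\eta_2\wedge\xi_3+\xi_1\wedge\xi_2\wedge\eta_3 \]
has compact support in $U_{s_1}$. Clearly $s_1<2u_0$ for large $N$. By \eqref{Qprod},
\[ 2Q(h_0)=3\|\xi\|^2\Big(\|\eta\|^2\|\xi\|^2-2\Big(\int\xi\wedge\eta\Big)^2\Big). \]
As $N\to\infty$ the bracket tends to $32\pi^2(\int g^2-(\int g)^2)$, which is negative. The class of $h_0$ is then non-zero by Proposition \ref{index}, and Proposition \ref{compare}(i) applies.
\end{proof}

We now fix $b$ and $N$ so that Lemmas \ref{embed} and \ref{negative} hold. We regard the $U_s$, for $u_0<s\le s_1$, as domains in $\bC^3$.

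\begin{lemma}\label{positive}
Each $B_s$ is positive definite on a subspace of codimension at most one. If $s$ is close to $u_0$ then $B_s$ is positive definite.
\end{lemma}
\begin{proof}
Identify $V=H^1_c(\Sigma')$ with a space of $L^2$ harmonic forms, by orthogonal projection. The K\"unneth formula gives $H^3_c(X)=V^{\otimes3}$, and the harmonic projection of a product is the product of the projections. Let $\mathsf j:V\to V$ be the Hodge star followed by projection to $V$. It is skew, has norm at most $1$, and represents the intersection form.

The image $V_0$ of $H^1_c(\Sigma_0)$ in $V$ is spanned by the classes of $g(x)dx$ and $\xi$. These are orthogonal, being even and odd under $p\mapsto-p$. The first is exact on $\Sigma$, so it lies in $\ker\mathsf j$. We can therefore choose an orthonormal basis $e_0,e_1,e_2,\dots$ of $V$ with
\[ V_0=\langle e_0,e_1\rangle,\qquad e_1\in\bR[\xi],\qquad\mathsf je_0=0,\qquad\mathsf je_1=\lambda e_2,\qquad0\le\lambda\le1 . \]

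Let $h=\sum h_{ijk}\,e_i\otimes e_j\otimes e_k$ be the image of a class in $H^3_c(U_s)$. A class in $H^1(\Sigma')$ which annihilates $V_0$ is exact on $\Sigma_0$, so it has a representative vanishing on $\{u\le s/2\}$. The product of two such forms, pulled back from different factors, vanishes on $U_s$. Hence $h_{ijk}=0$ whenever two of the indices are at least $2$. It follows that
\[ \langle*_1*_2h,h\rangle=-2\lambda^2(h_{210}h_{120}+h_{211}h_{121}), \]
and similarly for the other pairs of factors. Put $L(h)=h_{211}+h_{121}+h_{112}$. Then \eqref{Qprod} gives
\[ 2Q(h)\ \ge\ (1-\lambda^2)\|h\|^2-\lambda^2L(h)^2\ \ge\ (1-4\lambda^2)\|h\|^2 . \]
By Proposition \ref{compare}(ii), $B_s$ is positive definite on the kernel of $L$, and it is positive definite everywhere if $\lambda\le\frac12$.

It remains to show that $\lambda=\|\mathsf j[\xi]\|/\|[\xi]\|$ tends to $0$ as $s'\downarrow u_0$. Pairing with the closed form $\eta$ bounds the denominator below by $4\pi\int g/\|\eta\|$. The numerator is at most the $L^2$ norm of any closed form on $\Sigma'$ in the class of $\xi$ in $H^1(\Sigma')$. Since $\xi$ is exact on $\Sigma_0$, this class is a fixed linear combination of the classes dual to arcs across the $4N$ necks of $\Sigma'$.

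In Morse coordinates $(\mathsf x,\mathsf y)$ at a saddle, the neck is $\{\mathsf y^2<\mathsf x^2+\varepsilon^2,\ |\mathsf x|<\mathsf x_0\}$, where $\varepsilon^2=s'-u_0$. The dual class is represented by the multiple of $(\mathsf x^2+\varepsilon^2)^{-1/2}d\mathsf x$ which has integral $1$ over $|\mathsf x|<\mathsf x_0$, extended by zero. Its squared norm is $O(1/|\log\varepsilon|)$, which tends to $0$.
\end{proof}

By Corollary \ref{mono} and the last two lemmas, the least eigenvalue of $B_s$ passes from positive to negative values at some $s_*\in(u_0,s_1)$, and it is simple there. By \eqref{null}, the boundary of $U_{s_*}$ has $\dim\cH_0=1$.

\subsection{Failure of existence and uniqueness}

We now prove Theorem \ref{counter}. Shift the parameter so that $s_*=0$. By Gray's theorem we can parametrise the boundaries $\partial U_s$ by a smooth family $F_s:M\to\bC^3$ inducing a fixed contact structure $H$. We apply Section \ref{s3} at $F_0$, with $k=1$ and $\cH_0$ spanned by $\tau=\theta\wedge\sigma$. Proposition \ref{NM} gives smooth families $F_{s,r}$ and $t(s,r)$, for small $s$ and $r$, with $F_{0,0}=F_0$, $t(0,0)=0$ and
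\begin{equation}\label{family}
F_{s,r}^*\Psi=F_s^*\Psi+t(s,r)\,d\sigma,\qquad\ell(F_{s,r}^*\hPsi-F_s^*\hPsi)=r .
\end{equation}
By Proposition \ref{uniq} we have $F_{s,0}^*\Ups=F_s^*\Ups$.

\begin{lemma}\label{sign}
The function $\dot t(s)=\partial_rt(s,0)$ takes opposite signs for small positive and small negative $s$.
\end{lemma}
\begin{proof}
Let $\gamma_s$ be the pull-back by $F_{s,0}$ of the contraction of $\Ups$ with $\partial_rF_{s,r}|_{r=0}$. It lies in $\cF$ for the CR structure of $F_s$, and by \eqref{family} the form $\nu_s=\Re\gamma_s-\dot t(s)\sigma$ is closed. At $s=0$, Lemma \ref{coker}(ii) shows that $\dot t(0)=0$. Then $d\Im\gamma_0$ lies in $\cH_0$ by \eqref{Hchar}, and \eqref{family} shows that it equals $\tau$. If we extend $\gamma_0$ to a $(2,0)$-form on $\bar U_0$, then $d\Re\gamma_0$ is stationary. So $c_0(\tau)=\delta[\nu_0]$.

Let $m(s)$ be the least eigenvalue of $B_s$. Choose a continuous family of eigenvectors $e(s)$ with $e(0)=c_0(\tau)$, and put $\tau_s=c_s^{-1}e(s)$. Then $\tau_s\wedge\gamma_s=0$, as both factors lie in $\cF$. Taking real parts, integrating and using \eqref{Bdelta}, we get
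\[ \dot t(s)\int_M\tau_s\wedge\sigma=B_s(e(s),\delta[\nu_s])=m(s)\,\langle e(s),\delta[\nu_s]\rangle . \]
As $s\to0$, the integral on the left tends to $\int\tau\wedge\sigma\ne0$ by Corollary \ref{mono}, and the inner product on the right tends to $|e(0)|^2\neq0$. Since $m(s)$ changes sign, so does $\dot t(s)$.
\end{proof}

Fix a small $\varepsilon>0$. Suppose that $t(s,\cdot)$ were injective on $[-\varepsilon,\varepsilon]$ for all $|s|\le\varepsilon$. Then $t(s,\varepsilon)-t(s,-\varepsilon)$ would have constant sign, so these functions would all be increasing or all be decreasing. This contradicts Lemma \ref{sign}. Hence for some $s_0$ the function $t(s_0,\cdot)$ has a local extremum at an interior point $r_0$. We may assume that it is a maximum, the other case being symmetric. Put $F=F_{s_0,r_0}$, which is a strongly pseudoconvex embedding.

Let $\tF$ be close to $F$, and suppose that $\tF^*\Psi=F^*\Psi+t'd\sigma$. The number $r=\ell(\tF^*\hPsi-F_{s_0}^*\hPsi)$ is close to $r_0$. Proposition \ref{uniq}, applied to $\tF$ and $F_{s_0,r}$, gives
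\[ t'=t(s_0,r)-t(s_0,r_0)\le0 . \]
So none of the forms $F^*\Psi+t'd\sigma$ with $t'>0$ is realised by an embedding near $F$, and (E) fails.

Finally, there are distinct $r,r'$ arbitrarily close to $r_0$ with $t(s_0,r)=t(s_0,r')$. By \eqref{family}, the embeddings $F_{s_0,r}$ and $F_{s_0,r'}$ pull $\Psi$ back to the same form and $\hPsi$ back to different forms. So (U) fails as well. This completes the proof of Theorem \ref{counter}.

\end{document}
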